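# Optimal changepoint localization after sequential detection

Claude

*Autonomous unpublished manuscript*

## Abstract

A sequential detector reports that a change has occurred, but not when. We determine how small a confidence set for the changepoint can be when the pre- and post-change laws $P,Q$ are unknown and unrestricted. Coverage must hold in finite samples and at all times, given that no false alarm has occurred. Let $H$ be the smaller of the changepoint and the time scale of false alarms. With $c\log H$ post-change observations, the optimal expected size is $H^{\phi(c)+o(1)}$, for an explicit exponent $\phi$, until $c$ reaches the inverse Chernoff information. Beyond that point it is an explicit constant, which an oracle knowing $P$ and $Q$ cannot improve. One scheme attains all these bounds. With a data-dependent reporting time, it yields a procedure with average run length at least $\Lambda$, expected delay $(1+o(1))\log\Lambda/\mathrm{KL}(Q\|P)$, and the oracle's expected size, however late the change occurs.

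## 1 Introduction

Observations $X_1,X_2,\dots$ arrive one at a time. They are independent, with law $P$ up to and including an unknown time $T$, and law $Q$ afterwards. Neither law is known. A detector raises an alarm at a stopping time $\tau$, and one then wants to know when the change happened and how large it was.

Shekhar and Ramdas (2023) built detectors from a forward and a backward confidence sequence (CS). They proposed estimators of the changepoint and of the change magnitude, and left guarantees for them open. Saha and Ramdas (2025, 2026a) later constructed confidence sets for $T$ that are valid given no false alarm. How small such a set can be, and how much post-change data it needs, have remained open.

This paper answers both questions. Let $H$ be the smaller of $T$ and the time scale of false alarms, let $I=\mathrm{KL}(Q\|P)$, and let $I_{\rm Ch}\le I$ be the Chernoff information. After $c\log H$ post-change observations, the best confidence sets behave as follows.

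| Range of $c$ | Typical size | Expected size |
|---|---|---|
| $c<1/I$ | at least of order $H$ | $H^{1+o(1)}$ |
| $1/I<c<1/I_{\rm Ch}$ | bounded | $H^{\phi(c)+o(1)}$, with $0<\phi(c)<1$ |
| $c>1/I_{\rm Ch}$ | bounded | $\ell_\alpha+o(1)$ |

Here $\ell_\alpha$ is the smallest expected size available to an oracle that knows $P$, $Q$ and the entire future of the stream. If the reporting time may depend on the data, the expected size $\ell_\alpha$ is already attainable at the expected delay $(1+o(1))\log H/I$. Optimal localization therefore costs nothing, to first order, beyond optimal detection.

**Remark 1.** The factor $\log H$ appears because a negligible change at an early time $t$, followed by a chance fluctuation, can imitate a real change at $T$. Excluding $t$ requires evidence too strong to have arisen by chance in the meantime.

## 2 Preliminaries

The observation space has a countably generated $\sigma$-field. Fix nested partitions $\Pi_1,\Pi_2,\dots$ that generate it, with $|\Pi_j|\le j$, and write $P^j$ for the restriction of $P$ to $\Pi_j$. Let $\mathbb P_T$ be the law of the stream with a change at $T$, and $\mathbb P_\infty$ the law with no change. Put $\widetilde{\mathbb P}_T=\mathbb P_T(\,\cdot\mid\tau>T)$. Detectors and confidence sets may use independent sources of external randomness.

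**Definition 2 (Detector).** Let $\gamma\in\mathbb N\cup\{\infty\}$, $\varepsilon\in[0,1/2]$ and $\Gamma\le\infty$. A stopping time $\tau\ge1$ is a $(\gamma,\varepsilon,\Gamma)$-detector if

- **(D1)** $\mathbb P_\infty(\tau\le s+\gamma\mid\tau>s)\le\varepsilon$ for all $s\ge0$, where the event is read as $\{\tau<\infty\}$ if $\gamma=\infty$;
- **(D2)** $\widetilde{\mathbb E}_T[\tau-T]\le\Gamma$ for all $T$ and $Q$.

The *horizon* is $H=T\wedge\gamma$.

Condition (D1) is the standard local false alarm constraint (Tartakovsky et al., 2014), and (D2) is void when $\Gamma=\infty$. Both are needed only at the true $P$. A detector with false alarm probability at most $\varepsilon$ is an $(\infty,\varepsilon,\infty)$-detector. The choice $\tau\equiv\infty$ corresponds to monitoring without a detector. Section 5.2 gives an example with finite average run length (ARL).

**Definition 3 (Changepoint CS).** An adapted sequence of sets $C_n\subset\{1,\dots,n-1\}$ is a level-$(1-\alpha)$ changepoint CS if, for all $T$ and $Q$,
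$$\widetilde{\mathbb P}_T(T\in C_n\text{ for all }n>T)\ge1-\alpha .$$

Sampling may continue after the alarm, and $C_\sigma$ is a valid confidence set at every random time $\sigma\ge\tau$. The case $Q=P$ is included. This adds no restriction, since it follows from the cases $Q\ne P$ by continuity in total variation over finite horizons.

**Definition 4 (Oracle size and exponent).** Let $P\ne Q$ have densities $p,q$ with respect to $P+Q$. Take independent $Y_i\sim P$ for $i\le0$ and $Y_i\sim Q$ for $i>0$. Put $L_0=1$ and, for $k\ge1$,
$$L_k=\prod_{i=1}^k\frac{p}{q}(Y_i),\qquad L_{-k}=\prod_{i=1-k}^{0}\frac{q}{p}(Y_i),\qquad S=\sum_{k\in\mathbb Z}L_k .$$
With $F_S^{-1}$ the quantile function of $S$, the *oracle size* is
$$\ell_\alpha=\ell_\alpha(P,Q)=\int_0^{1-\alpha}F_S^{-1}(u)\,du .$$
With infima taken over all laws $R$, define
$$\Psi(x)=\inf\{\mathrm{KL}(R\|Q):\mathrm{KL}(R\|P)\le x\},\qquad \phi(c)=1-c\,\Psi(1/c),$$
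$$I_{\rm Ch}=\inf_R\max\{\mathrm{KL}(R\|P),\mathrm{KL}(R\|Q)\}.$$

The quantity $1/S$ is the posterior probability of the true location under a flat prior. We allow $I$ and $I_{\rm Ch}$ to be infinite, with $1/\infty=0$.

**Example 5.** For $P=N(0,1)$ and $Q=N(\Delta,1)$, we have $1/I=2/\Delta^2$, $1/I_{\rm Ch}=8/\Delta^2$ and $\phi(c)=1-\big(\sqrt{c\Delta^2/2}-1\big)_+^2$.

**Related Work.** The closest work is Saha and Ramdas (2026a), who gave the first distribution-free post-detection confidence sets. They need only exchangeability within segments, which is weaker than our i.i.d. assumption. With $s\log T$ post-change observations, they bound the expected pre-change part of their set by $O(1)$ if $s\delta^4>C_0$, and by $O(T^{1-s\delta^4/C_0})$ if $s\delta^4<C_0$. Here $\delta$ measures the separation achieved by a score, and $C_0>500$. Their test of candidate $t$ runs at level $\alpha\,\mathbb P_\infty(\tau\ge t)$, which becomes tiny once $t$ is much larger than the ARL. We obtain the optimal threshold, exponent and constant, with matching lower bounds, and allow $T$ to be arbitrarily larger than the ARL. Earlier post-detection methods need known or separated model classes (Ding, 2003; Wu, 2005; Saha and Ramdas, 2025).

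For offline data, likelihood-based sets go back to Cobb (1978) and Siegmund (1988), and efficient estimation with unknown laws to Ritov (1990). Hore and Ramdas (2026) give distribution-free offline sets, using a Neyman–Pearson argument and classifier-based scores. Their guarantee is for a fixed sample size.

For detection alone, first-order optimal delay with unknown laws is known (Bhattacharyya and Ramdas, 2026; Saha and Ramdas, 2026b). We claim no novelty for that part of Corollary 13.

Several of our tools are classical. The function $\Psi$ is the testing exponent of Hoeffding (1965), and our scan statistic is of the type studied by Gutman (1989). The link between expected size and testing is due to Pratt (1961). The rank calibration is that of split conformal prediction (Vovk et al., 2005). The averaging argument in our converse follows Lai (1998).

**Contributions.** Section 3 gives a screening rule that removes distant candidates. Section 4 adds a local test and proves the main result (Theorem 9) and its converse (Theorem 10). Section 5 treats data-dependent reporting times, joint detection and localization, and the change magnitude.

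## 3 Warmup: screening with backward and forward confidence sets

For $u<v<w$, put $a=v-u$ and $b=w-v$. Let $\hat p$ and $\hat q$ be the empirical laws on $\Pi_j$ of the blocks $(u,v]$ and $(v,w]$. Define
$$J_j(u,v,w)=\min_R\big[a\,\mathrm{KL}(\hat p\|R)+b\,\mathrm{KL}(\hat q\|R)\big],$$
$$Z(u,v,w)=\max_{j\ge1}\big[J_j(u,v,w)-2j\log((a+1)(b+1))\big].$$
The minimum is attained at the pooled empirical law. The event $J_j\ge x$ says that the backward set $\{R:a\,\mathrm{KL}(\hat p\|R)<x_1\}$ and the forward set $\{R:b\,\mathrm{KL}(\hat q\|R)<x_2\}$ are disjoint for every split $x_1+x_2=x$.

The scheme has one tuning parameter, an integer $r\ge2$. Set
$$\eta=\alpha/r^2,\qquad z(d)=\log\big(5(d+1)\log^2(d+1)/\eta\big).$$

**Definition 6 (Screening).** A candidate $t$ is removed by time $n$ if one of the following holds.

1. *Forward scan:* $Z(u,v,w)\ge z(v-t)$ for some $t\le u<v<w\le n$.
2. *Backward scan:* $Z(u,v,w)\ge z(t-v)$ for some $(t-\gamma)^+\le u<v<w\le t$.
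3. *Expiry:* $n\wedge\tau>t+\Gamma/\eta$.

Let $K_n$ be the set of $1\le t<n\wedge\tau$ not removed by time $n$.

The thresholds depend on the distance from the candidate and not on calendar time. Nearby candidates are therefore cheap to remove.

Asymptotic upper bounds refer to the following regime. The laws $P\ne Q$ and the level $\alpha$ are fixed, while $T$, the detector and $r$ vary so that
$$H\to\infty,\quad\varepsilon\to0,\quad\log(T\wedge\Gamma)\le(1+o(1))\log H,\quad\log\log H\ll r\ll(\log H)^{1/7}.\tag{R}$$
The third condition is automatic if $T\le\gamma$. For later changes, it says that $\gamma$ and $\Gamma$ agree on a logarithmic scale. We study the times
$$\mathcal N_c=\{n\ge T+c\log H:\ n\wedge\tau\le T+H/2\}.$$

**Proposition 7.**

**(i)** $\widetilde{\mathbb P}_T(T\notin K_n\text{ for some }n>T)\le\eta+\eta/(1-\varepsilon)$.

**(ii)** Let $V_c$ be the set of $t$ with $|t-T|>r$ that belong to $K_n$ for some $n\in\mathcal N_c$. Under (R), $\widetilde{\mathbb E}_T|V_c|\le o(1)+H^{\phi'}$ for every $\phi'>\phi(c)$. If $c>1/I$, then $\widetilde{\mathbb P}_T(V_c\ne\emptyset)=o(1/\log^2H)$.

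Screening thus confines the changepoint to $2r+1$ positions while spending a vanishing share of $\alpha$.

## 4 Optimal localization

The rest of the error budget is spent on one test per candidate. Put
$$\alpha'=(1-\varepsilon)(\alpha-\eta)-\eta\ \ge\ \alpha/8,\qquad G=r+r^5+r^7 .$$

**Definition 8 (Localizer).** The *local test* of $t$ is run at time $t+G$. Its *window* is $(X_{t-r+1},\dots,X_{t+r})$. Each of the two flanks of the window supplies $r^7$ training and $r^5$ calibration observations.

1. On each cell of $\Pi_r$, set $\hat\lambda=(n_1+1)/(n_0+n_1+2)$, where $n_0$ and $n_1$ are the left and right training counts.
2. Score a window by $\hat S=\sum_{|k|\le r}\hat L_k$, where $\hat L_k$ is $L_k$ with $q/p$ replaced by $\hat\lambda/(1-\hat\lambda)$.
3. Form $r^4$ disjoint calibration windows, each from $r$ left and $r$ right calibration observations.
4. The candidate *fails* if its window has one of the $\lfloor\alpha'(r^4+1)\rfloor$ largest of the $r^4+1$ scores. Ties are broken by independent uniform variables.

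If $G>t\wedge\gamma$, the candidate passes automatically. The localizer reports the set $C_n$ of all $t\in K_n$ that have not failed by time $n$.

**Theorem 9.** For every $(\gamma,\varepsilon,\Gamma)$-detector and every $r\ge2$:

**(i)** $(C_n)$ is a level-$(1-\alpha)$ changepoint CS.

Under (R), the following also hold.

**(ii)** There is a random set $F$ such that $\widetilde{\mathbb E}_T|F|\le\ell_\alpha+o(1)$ and $\max_{t\in F}|t-T|$ is bounded in probability. For every $c>1/I$,
$$\widetilde{\mathbb P}_T(C_n\subset F\text{ for all }n\in\mathcal N_c)\to1 .$$

**(iii)** For $c>0$,
$$\widetilde{\mathbb E}_T\max_{n\in\mathcal N_c}|C_n|\ \le\ \begin{cases}H^{\phi(c)+o(1)}&\text{if }c<1/I_{\rm Ch},\\ \ell_\alpha+o(1)&\text{if }c>1/I_{\rm Ch}.\end{cases}$$

A procedure can always favour a few predetermined locations, so the converse averages over $T$. For an integer $N$, let $H=N\wedge\gamma$ and $B=\lfloor H/3\rfloor$. Write $\mathbb E_{\rm av}$ and $\mathbb P_{\rm av}$ for the averages of $\widetilde{\mathbb E}_T$ and $\widetilde{\mathbb P}_T$ over $N<T\le N+B$.

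**Theorem 10.** Fix $P\ne Q$. Take any detectors satisfying (D1), with $H\to\infty$ and $\varepsilon\to0$. Take any level-$(1-\alpha)$ changepoint CSs for them, possibly designed with knowledge of $P$ and $Q$.

**(i)** Let $\mathcal C=\{t<\tau:t\in C_n\text{ for all }n>t\}$. Then
$$\lim_{\nu\to\infty}\liminf\ \mathbb E_{\rm av}\big|\mathcal C\cap[T-\nu,T+\nu]\big|\ge\ell_\alpha .$$
In particular, $\liminf\mathbb E_{\rm av}|C_\sigma|\ge\ell_\alpha$ for every random time $\sigma\ge\tau$, and for $\sigma=T+\lceil c\log H\rceil$ with $c>0$. This holds even if the sets may depend on the entire infinite stream.

Let $M_c$ count the $t\in(N-B,N]$ that belong to every $C_n$ with $T<n\le T+c\log H$.

**(ii)** If $c<1/I$, then $\mathbb E_{\rm av}M_c\ge(1-\alpha-o(1))B$ and $\mathbb P_{\rm av}(\tau\le T+c\log H)\to0$.

**(iii)** If $c<1/I_{\rm Ch}$, then $\mathbb E_{\rm av}M_c\ge H^{\phi(c)-o(1)}$.

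Part (ii) shows that the first transition is abrupt. Just before delay $\log H/I$, every CS retains as large a fraction of these $B$ old candidates as a rule that ignores the data. Just after it, the localizer matches the oracle outside an event of vanishing probability.

**Remark 11.** For $T\le\gamma$, Theorem 9 uses (D1) only with $s=0$. The BCS-Detector of Shekhar and Ramdas (2023), run at level $\alpha_0$, satisfies $\mathbb P_\infty(\tau\le n)\le(n+1)\alpha_0$. Theorem 9 therefore applies to it for $T\le\gamma$, with $\alpha_0=\varepsilon/(\gamma+1)$ and $\Gamma=\infty$.

## 5 Instantiations of the localizer

### 5.1 Choosing when to report

Between the two thresholds, the expected size is driven by rare samples that carry little evidence. One can recognize these samples and wait. Let $\sigma$ be the first $n\ge\tau+G$ at which $K_n$ is empty or has diameter at most $2r$, capped at $\tau+G+\lceil\log^2(\tau\wedge\gamma)\rceil$.

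**Theorem 12.** Assume (R) and $\widetilde{\mathbb E}_T(\tau-T)^2\le H^{o(1)}$. Then $\widetilde{\mathbb E}_T|C_\sigma|\le\ell_\alpha+o(1)$ and $\widetilde{\mathbb P}_T(C_\sigma\subset F)\to1$. For every $c>1/I$,
$$\widetilde{\mathbb E}_T\big(\sigma-\max\{\tau,\,T+c\log H\}\big)^+=o(\log H).$$

### 5.2 Detection and localization under an ARL constraint

Given $\Lambda\ge8$, let $W=\lceil\log^2\Lambda\rceil$. Raise the alarm at the first $n$ at which one of the following occurs:

- $Z(u,v,n)\ge\log(4W\Lambda)$ for some $(n-W)^+\le u<v<n$;
- an independent coin with success probability $1/(2\Lambda)$ succeeds.

The coin serves only to guarantee (D2). Run the localizer with
$$\varepsilon=1/\log\Lambda,\qquad\gamma=\lfloor\varepsilon\Lambda\rfloor,\qquad\Gamma=2\Lambda,\qquad r=\lceil(\log\Lambda)^{1/8}\rceil,$$
and report $C_\sigma$.

**Corollary 13.** For all $P$, $Q$ and $T$,
$$\mathbb P_\infty(\tau=s+1\mid\tau>s)\le1/\Lambda\ \text{ for all }s,\qquad\mathbb E_\infty\tau\ge\Lambda,\qquad\widetilde{\mathbb P}_T(T\in C_\sigma)\ge1-\alpha .$$
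For every $P\ne Q$ and $a>0$, as $\Lambda\to\infty$,
$$\sup_{T\ge\Lambda^a}\widetilde{\mathbb E}_T[\sigma-T]\le\Big(\frac1I+o(1)\Big)\log\Lambda,\qquad\sup_{T\ge\Lambda^a}\widetilde{\mathbb E}_T|C_\sigma|\le\ell_\alpha+o(1).$$

By Theorem 10, no detector obeying the first inequality, paired with any changepoint CS, improves either constant. This remains true when $P$ and $Q$ are known.

### 5.3 The magnitude of the change

Let $\theta$ be any functional with values in a metric space $(\Theta,d)$, and put $\theta_0=\theta(P)$ and $\theta_1=\theta(Q)$. Suppose a level-$(1-\beta)$ CS for $\theta$ is available for every $\beta$. Suppose its diameter after $k$ observations is at most $\omega(k,\theta,\beta)$, which is nonincreasing in $k$ and infinite for $k\le0$.

When $C_n\ne\emptyset$, let $t_-$ and $t_+$ be its extreme points, and put
$$D=t_+-t_-,\qquad\beta_D=\frac{\beta}{(D+1)^2(D+2)}.$$
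Build level-$(1-\beta_D)$ sets $\Theta_0$ from the block $((t_+-\gamma)^+,t_-]$ and $\Theta_1$ from the block $(t_+,n]$. An empty block gives the whole space.

**Corollary 14.** With $\widetilde{\mathbb P}_T$-probability at least $1-\alpha-2\beta/(1-\varepsilon)$, the following holds for all $n>T$. We have $T\in C_n$, $\theta_0\in\Theta_0$ and $\theta_1\in\Theta_1$, and all $\hat\theta_0\in\Theta_0$, $\hat\theta_1\in\Theta_1$ satisfy
$$|d(\hat\theta_0,\hat\theta_1)-d(\theta_0,\theta_1)|\le\omega(H-D,\theta_0,\beta_D)+\omega(n-T-D,\theta_1,\beta_D).$$

In the settings of Theorems 9(ii) and 12, $D$ is bounded in probability. Not knowing $T$ then costs a bounded number of observations and a bounded factor in the level.

## 6 Conclusion

The optimal size of a post-detection confidence set is governed by three quantities. The Kullback–Leibler divergence fixes when localization becomes possible. Hoeffding's exponent fixes the expected size at a given delay. The constant $\ell_\alpha$ fixes the final size.

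Coverage holds in finite samples, but optimality is asymptotic, for fixed $P,Q$ and i.i.d. segments. The tuning was chosen for short proofs and is not meant for practice. We have not analysed the particular point estimators of Shekhar and Ramdas (2023). Sharp behaviour at the two critical values of $c$, and under dependence, remains open.

## Appendix A Additional background

We use three standard facts.

**(F1)** KL divergence is convex, is jointly lower semicontinuous in total variation, and decreases under coarsening. Also, $\mathrm{KL}(R^j\|P^j)\uparrow\mathrm{KL}(R\|P)$.

**(F2)** If $\hat p$ is the empirical law of $a$ i.i.d. draws from $R$ on at most $j$ cells, then $\mathbb E\,e^{a\mathrm{KL}(\hat p\|R)}\le(a+1)^{j-1}$. Indeed, $\hat p$ takes at most $(a+1)^{j-1}$ values, each with probability at most $e^{-a\mathrm{KL}(\hat p\|R)}$ (Cover and Thomas, 2006, Ch. 11).

**(F3)** If $Y\ge0$, $\psi\in[0,1]$ and $\mathbb E\psi\ge1-\alpha$, then $\mathbb E[Y\psi]\ge\int_0^{1-\alpha}F_Y^{-1}$. A randomized threshold rule in $Y$ attains equality.

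Write $S_\nu=\sum_{|k|\le\nu}L_k$ and $\ell_{\alpha,\nu}=\int_0^{1-\alpha}F_{S_\nu}^{-1}$. By monotone convergence, $\ell_{\alpha,\nu}\uparrow\ell_\alpha$.

**Lemma 15.** If an event $E$ is determined by $(X_i)_{i>(T-\gamma)^+}$ and the localizer's randomization, then $\widetilde{\mathbb P}_T(E)\le\mathbb P_T(E)/(1-\varepsilon)$.

*Proof.* Let $s=(T-\gamma)^+$. By independence and (D1),
$$\mathbb P_T(E,\tau>T)\le\mathbb P_T(E)\,\mathbb P_\infty(\tau>s)\le\mathbb P_T(E)\,\mathbb P_\infty(\tau>T)/(1-\varepsilon).$$
Finally, $\mathbb P_\infty(\tau>T)=\mathbb P_T(\tau>T)$. ∎

**Lemma 16.** Let $P\neq Q$.

**(a)** $\phi(c)>0$ if $c<1/I_{\rm Ch}$, $\phi(c)<0$ if $c>1/I_{\rm Ch}$, and $\phi(c)<1$ if $c>1/I$.

**(b)** $\ell_\alpha<\infty$, and $\ell_{\alpha'}(P^r,Q^r)\to\ell_\alpha$ as $r\to\infty$ and $\alpha'\to\alpha$.

*Proof.* (a) Pinsker's inequality gives $I_{\rm Ch}>0$. If $1/c>I_{\rm Ch}$, some $R$ has both divergences below $1/c$, so $\Psi(1/c)<1/c$. If $1/c<I_{\rm Ch}$, then $\Psi(1/c)\ge I_{\rm Ch}>1/c$. If $\Psi(1/c)=0$, there are laws $R\to Q$ in total variation with $\mathrm{KL}(R\|P)\le1/c$, so $I\le1/c$ by (F1).

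(b) We have $\mathbb E\sqrt{L_k}=\rho^{|k|}$ with $\rho=\int\sqrt{pq}\,d(P+Q)<1$. Hence $S<\infty$ almost surely and $\ell_\alpha<\infty$.

Let $L_k^{(r)}$, $S^{(r)}$ and $\rho_r$ refer to $(P^r,Q^r)$, evaluated on the same $Y_i$. Martingale convergence of the densities gives $L_k^{(r)}\to L_k$ almost surely and $\rho_r\to\rho$. Moreover,
$$\mathbb E\Big(\sum_{|k|>\nu}L_k^{(r)}\Big)^{1/2}\le\frac{2\rho_r^{\nu+1}}{1-\rho_r}.$$
So $S^{(r)}\to S$ in probability. The quantile functions converge almost everywhere and are eventually uniformly bounded on $(0,1-\alpha/2]$. Bounded convergence finishes the proof. ∎

## Appendix B Proof of Proposition 7

**Lemma 17.** Suppose the observations in a finite or infinite interval are i.i.d., and fix $v$. The probability that $Z(u,v,w)\ge x$ for some $(u,w]$ inside the interval is at most $e^{-x}$.

*Proof.* Bound the minimum in $J_j$ by its value at the true law. Then (F2) gives $\mathbb Ee^{J_j}\le((a+1)(b+1))^{j-1}$. By Markov's inequality and a union bound, the probability is at most
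$$e^{-x}\sum_{j\ge1}\Big(\sum_{k\ge2}k^{-j-1}\Big)^2\le e^{-x}\sum_{j\ge1}\sum_{k\ge2}k^{-j-1}=e^{-x}.\qquad∎$$

**Proof of part (i).** We have
$$\sum_{d\ge1}e^{-z(d)}\le\frac\eta5\Big(\frac1{2\log^22}+\frac1{\log2}\Big)\le\frac\eta2 .$$
By Lemma 17, the two scans remove $T$ with total $\mathbb P_T$-probability at most $\eta$. Lemma 15 applies to this event. By (D2) and Markov's inequality, $T$ expires with $\widetilde{\mathbb P}_T$-probability at most $\eta$. ∎

**Lemma 18.** Let $P\ne Q$.

**(a)** There are $j_0$ and $\kappa>0$ such that, for all $d\le T$, the event $E_d=\{J_{j_0}(T-d,T,T+d)\ge\kappa d\}$ satisfies $\mathbb P_T(E_d^c)\le e^{-\kappa d}$.

**(b)** Let $x>0$ and $y<\Psi(x)$. There are integers $j,A$ such that, for all $m\le T/A$, the event $E_m^*=\{J_j(T-Am,T,T+m)>(x+1/A)m\}$ satisfies
$$\mathbb P_T\big((E_m^*)^c\big)\le(Am+1)^{2j}e^{-ym}.$$

*Proof.* (a) Choose $j_0$ and a union $U$ of cells of $\Pi_{j_0}$ with $\Delta=Q(U)-P(U)>0$. By Hoeffding's inequality, $\hat q(U)-\hat p(U)\ge\Delta/2$ with probability at least $1-e^{-d\Delta^2/4}$. By Pinsker's inequality, $J_{j_0}\ge d\,\mathrm{TV}(\hat p,\hat q)^2$. Take $\kappa=\Delta^2/4$.

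(b) We claim that for some $j$ and $A$, no laws $p',q',R$ on $\Pi_j$ satisfy both
$$A\,\mathrm{KL}(p'\|R)+\mathrm{KL}(q'\|R)\le x+1/A,\qquad A\,\mathrm{KL}(p'\|P^j)+\mathrm{KL}(q'\|Q^j)\le y .$$
Suppose otherwise. Fix $j$ and let $A\to\infty$. Pinsker's inequality forces $p'\to P^j$ and $R\to P^j$. By (F1), a limit point $q_j$ of the laws $q'$ has $\mathrm{KL}(q_j\|P^j)\le x$ and $\mathrm{KL}(q_j\|Q^j)\le y$.

The densities $g_j=dq_j/dP^j$ satisfy $\int g_j\log g_j\,dP\le x$, so they are uniformly integrable. By the Dunford–Pettis theorem, a subsequence converges weakly in $L^1(P)$ to the density of a law $R_*$. Along it, the restriction of $q_j$ to each fixed $\Pi_i$ converges to $R_*^i$. Hence (F1) gives $\mathrm{KL}(R_*\|P)\le x$ and $\mathrm{KL}(R_*\|Q)\le y$. This contradicts $y<\Psi(x)$ and proves the claim.

By the claim, outside $E_m^*$ we have $Am\,\mathrm{KL}(\hat p\|P^j)+m\,\mathrm{KL}(\hat q\|Q^j)>ym$. Now apply Markov's inequality and (F2). ∎

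**Proof of part (ii).** Choose $y<\Psi(1/c)$ with $1-cy<\phi'$. If $c>1/I$, take $y>0$, as Lemma 16(a) allows. Apply Lemma 18 with $x=1/c$. Put $m=\lceil c\log H\rceil$ and $H'=T\wedge(\Gamma/\eta)$. Under (R), $H'\le H^{1+o(1)}$ and $\log(1/\eta)=O(\log r)$. So eventually
$$Z(T-d,T,T+d)\ge\kappa d-4j_0\log(d+1)\ge z(Ad)\quad\text{on }E_d,\text{ for all }d\ge r,$$
$$Z(T-Am,T,T+m)\ge(1+c/A)\log H-O(\log\log H)\ge z(H')\quad\text{on }E_m^* .$$
On $\{\tau>T\}$, every candidate that could lie in $V_c$ falls in one of four groups.

1. If $t=T+d$ with $r<d\le H/2$, the backward scan removes it on $E_d$.
2. If $t=T-d$ with $r<d\le m$, the forward scan removes it by time $T+d$ on $E_d$.
3. If $t=T-d$ with $m<d\le Am$, the forward scan removes it by time $T+m$ on $E_m$.
4. If $t=T-d$ with $d>Am$, it has expired unless $d\le H'$. In that case the forward scan removes it by time $T+m$ on $E_m^*$.

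Lemma 15 applies to all these events. Therefore
$$\widetilde{\mathbb E}_T|V_c|\le2\Big(2\sum_{d>r}e^{-\kappa d}+Am\,e^{-\kappa m}+H'\,H^{-cy+o(1)}\Big)\le o(1)+H^{\phi'} .$$
The same grouping gives $\widetilde{\mathbb P}_T(V_c\ne\emptyset)\le O(e^{-\kappa r})+H^{-cy+o(1)}$. This is $o(1/\log^2H)$ when $y>0$, because $r\gg\log\log H$. ∎

## Appendix C Proof of Theorem 9

**Coverage.** For $t=T$, the window and the calibration windows are i.i.d. given the training data. So $T$ fails with $\mathbb P_T$-probability at most $\alpha'$. By Lemma 15 and Proposition 7(i), the total conditional error is at most $\eta+(\eta+\alpha')/(1-\varepsilon)=\alpha$. This proves (i).

**Size of the local set.** Let $F$ be the set of $t\in[T-r,T+r]$ that pass the local test.

**Lemma 19.** If $G+r\le H$, then $\mathbb E_T|F|\le\ell_{\alpha'}(P^r,Q^r)+200/(\alpha'r)$.

*Proof.* Work on the finite alphabet $\Pi_r$. For $|t-T|\le r$, the left flank of $t$ has law $P$, the right flank has law $Q$, and the window is independent of both. The window has mass function $f_{T-t}$, where $f_k$ is the product of $r+k$ copies of $P^r$ and $r-k$ copies of $Q^r$.

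Let $\psi$ be the probability of passing as a function of the window, given the flanks and the calibration tie-breakers. Its distribution does not depend on $t$. Writing $f=\sum_{|k|\le r}f_k$, and $\langle\cdot,\cdot\rangle$ for summation over windows, we get
$$\mathbb E_T|F|=\mathbb E\langle\psi,f\rangle .$$

*Step 1: training error.* Put $\hat P=(1-\hat\lambda)(P^r+Q^r)$ and $\hat Q=\hat\lambda(P^r+Q^r)$, and let
$$\delta=\|\hat P-P^r\|_1=\|\hat Q-Q^r\|_1=\|\hat\lambda P^r-(1-\hat\lambda)Q^r\|_1 .$$
The vectors $x=(n_0+1)/r^7$ and $y=(n_1+1)/r^7$ satisfy $\hat\lambda x=(1-\hat\lambda)y$. Hence $\delta\le\|P^r-x\|_1+\|Q^r-y\|_1$, and Cauchy–Schwarz gives
$$\mathbb E\delta\le2(r^{-3}+r^{-6})\le4r^{-3}.$$
Define $\hat f_k$ and $\hat f$ from $(\hat P,\hat Q)$ in the same way as $f_k$ and $f$. Then $\hat S=\hat f/\hat f_0$ wherever $\hat f_0>0$, and $\hat f=0$ elsewhere. If $\delta\le1/(2r)$, then
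$$\|\hat f_k-f_k\|_1\le(1+\delta)^{2r}-1\le\xi:=4r\delta .$$

*Step 2: calibration error.* Let $b=\langle1-\psi,f_0\rangle$ and $s=\lfloor\alpha'(r^4+1)\rfloor$. If $s=0$, then $b=0$. Otherwise the window fails exactly when its tie-broken score exceeds the $s$-th largest calibration score, so $b\sim\mathrm{Beta}(s,r^4+1-s)$. In both cases,
$$\mathbb E(\alpha'-b)^+\le\frac1{r^4+1}+\frac1{2r^2}\le r^{-2}.$$

*Step 3: comparison with the oracle.* Assume $\delta\le1/(2r)$. By (F3), there is a rule $\psi^*$, vanishing where $f_0=0$, with
$$\langle1-\psi^*,f_0\rangle=\alpha',\qquad\langle\psi^*,f\rangle=\ell_{\alpha',r}(P^r,Q^r)\le\ell_{\alpha'}(P^r,Q^r).$$
Put $\vartheta=\min\{1,((\alpha'-b)^++2\xi)/\alpha'\}$ and $\psi'=(1-\vartheta)\psi^*+\vartheta$. If $\vartheta<1$, then
$$\langle1-\psi',\hat f_0\rangle\le(1-\vartheta)(\alpha'+\xi)\le b-\xi\le\langle1-\psi,\hat f_0\rangle .$$
Since $\psi$ is a threshold rule in $\hat f/\hat f_0$, the Neyman–Pearson lemma gives $\langle\psi,\hat f\rangle\le\langle\psi',\hat f\rangle$. This inequality is trivial if $\vartheta=1$. Replacing $\hat f$ by $f$ on both sides,
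$$\langle\psi,f\rangle\le\ell_{\alpha'}(P^r,Q^r)+(2r+1)(\vartheta+2\xi)\le\ell_{\alpha'}(P^r,Q^r)+\frac{2r+1}{\alpha'}\big((\alpha'-b)^++16r\delta\big).$$
The final bound also holds when $\delta>1/(2r)$, since it then exceeds $2r+1$. Taking expectations, the error term is at most $65(2r+1)/(\alpha'r^2)\le200/(\alpha'r)$. ∎

**Proof of (ii) and (iii).** Under (R), $\alpha'\to\alpha$. Lemmas 19 and 16(b) give $\mathbb E_T|F|\le\ell_\alpha+o(1)$, and Lemma 15 gives the same bound under $\widetilde{\mathbb P}_T$.

Fix $\nu\le r$. The true changepoint passes with probability at least $1-\alpha$. A change of measure and (F3) therefore give
$$\mathbb E_T|F\cap[T-\nu,T+\nu]|=\mathbb E\sum_{|k|\le\nu}\langle\psi,f_k\rangle\ge\mathbb E[S_\nu\psi]\ge\ell_{\alpha,\nu}.$$
So the expected number of points of $F$ farther than $\nu$ from $T$ is at most $\ell_\alpha-\ell_{\alpha,\nu}+o(1)$. With Lemma 15, this shows that $\max_{t\in F}|t-T|$ is bounded in probability.

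Finally, $G+r=o(\log H)$, so all tests that define $F$ are complete by time $T+c\log H$. Hence $C_n\subset F\cup V_c$ for all $n\in\mathcal N_c$. Parts (ii) and (iii) now follow from Proposition 7(ii) and Lemma 16(a). ∎

## Appendix D Proof of Theorem 10

Let $s=N-B$. Write $\bar{\mathbb P}_T^R$ for the law with a change from $P$ to $R$ at $T\ge s$, conditioned on $\{\tau>s\}$. We omit the superscript when $R=Q$. Under this law the observations after time $s$ keep their unconditional distribution. For $s\le T\le N+B$, (D1) gives $\bar{\mathbb P}^R_T(\tau>T)\ge1-\varepsilon$. Also, $\widetilde{\mathbb E}_TY\ge\bar{\mathbb E}_T[Y;\tau>T]$ for $Y\ge0$.

**Part (i).** Fix $\nu$ and $t\in(N+\nu,N+B-\nu]$. Coverage gives $\bar{\mathbb P}_t(t\in\mathcal C)\ge(1-\alpha)(1-\varepsilon)$. The absolutely continuous part of $\bar{\mathbb P}_{t+k}$ with respect to $\bar{\mathbb P}_t$ has density $L_k$, computed from $Y_i=X_{t+i}$. By (F3),
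$$\sum_{|k|\le\nu}\bar{\mathbb P}_{t+k}(t\in\mathcal C)\ge\bar{\mathbb E}_t[S_\nu;t\in\mathcal C]\ge\int_0^{(1-\alpha)(1-\varepsilon)}F_{S_\nu}^{-1}.$$
Summing over $t$ and regrouping by $T=t+k$ gives
$$\mathbb E_{\rm av}|\mathcal C\cap[T-\nu,T+\nu]|\ge\Big(1-\frac{2\nu}B\Big)\int_0^{(1-\alpha)(1-\varepsilon)}F_{S_\nu}^{-1}-(2\nu+1)\varepsilon .$$
The right side tends to $\ell_{\alpha,\nu}$, which increases to $\ell_\alpha$. The remaining claims hold because $\mathcal C\cap[1,n)\subset C_n$ for every $n$. Adaptedness was not used.

**Part (ii).** Let $m=\lfloor c\log H\rfloor$. Take any $R$ and $\delta>0$ with $c(\mathrm{KL}(R\|P)+\delta)<1$. By the law of large numbers, the log-likelihood ratio of $m$ draws from $R$ against $P$ exceeds $m(\mathrm{KL}(R\|P)+\delta)$ with probability $o(1)$. So, for every stopping time $\varsigma$,
$$\bar{\mathbb P}_T^R(T<\varsigma\le T+m)\le e^{m(\mathrm{KL}(R\|P)+\delta)}\,\bar{\mathbb P}_\infty(T<\varsigma\le T+m)+o(1),$$
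where the $o(1)$ does not depend on $\varsigma$ or $T$. The probabilities on the right sum over $T$ to at most $m$. Hence
$$\frac1B\sum_{T=N+1}^{N+B}\bar{\mathbb P}_T^R(T<\varsigma\le T+m)=o(1)\quad\text{uniformly in }\varsigma.\tag{1}$$

For $t\in(s,N]$, let $\varsigma_t=\inf\{n>t:t\notin C_n\}$. Coverage in the case $Q=P$ gives $\bar{\mathbb P}_\infty(\varsigma_t<\infty)\le\alpha+\varepsilon$. The event $\{\tau>T,\varsigma_t>T\}$ is determined by time $T$, so its $\bar{\mathbb P}_T^R$-probability is at least $1-\alpha-2\varepsilon$. Put $A_{t,T}=\{\tau>T,\varsigma_t>T+m\}$. By (1), uniformly in $t$,
$$\frac1B\sum_T\bar{\mathbb P}_T^R(A_{t,T})\ge1-\alpha-o(1).\tag{2}$$
If $c<1/I$, we may take $R=Q$. Summing (2) over $t$ gives the bound on $M_c$. Taking $\varsigma=\tau$ in (1) gives the bound on $\tau$.

**Part (iii).** Since $c<1/I_{\rm Ch}$, some $R_0$ has both divergences below $1/c$. Mix a near-minimizer for $\Psi(1/c)$ with a small multiple of $R_0$. By convexity, for any $\delta'>0$ this gives a law $R$ with
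$$\mathrm{KL}(R\|P)<1/c,\qquad\mathrm{KL}(R\|Q)\le\Psi(1/c)+\delta' .$$
A second change of measure on $X_{T+1},\dots,X_{T+m}$ gives
$$\bar{\mathbb P}_T(A_{t,T})\ge e^{-m(\Psi(1/c)+2\delta')}\big(\bar{\mathbb P}_T^R(A_{t,T})-o(1)\big).$$
With (2), this yields $\mathbb E_{\rm av}M_c\ge(1-\alpha-o(1))\,B\,H^{-c\Psi(1/c)-2c\delta'}$. Since $\delta'$ is arbitrary, the claim follows. ∎

## Appendix E Deferred proofs from Section 5

### E.1 Proof of Theorem 12

All local tests of candidates $t<\tau$ are complete at time $\sigma$. So $C_\sigma\subset F\cup V$, where $V=K_\sigma\setminus[T-r,T+r]$. Both claims about $C_\sigma$ follow once we show $\widetilde{\mathbb E}_T|V|\to0$. Three cases cover all outcomes.

1. *$K_\sigma$ is empty or has diameter at most $2r$.* Then $|V|\le2r+1$. If $T\in K_\sigma$ and $E_d$ holds for all $r<d\le2r$, then $V=\emptyset$ by Appendix B, because $\sigma\ge T+2r$. This case contributes at most $(2r+1)(3\eta+O(e^{-\kappa r}))\to0$.
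2. *The cap is reached and $\tau\le T+H/2$.* Then $\sigma\ge T+\log^2H$. So eventually $\sigma\in\mathcal N_c$ for any fixed $c>1/I_{\rm Ch}$. This case contributes at most $\widetilde{\mathbb E}_T|V_c|\to0$.
3. *$\tau>T+H/2$.* Then $|V|\le H'+\tau-T$. By the moment assumption, this case contributes at most $(4H'/H^2+2/H)\,\widetilde{\mathbb E}_T(\tau-T)^2\to0$.

For the delay, fix $c>1/I$. If $\tau\le T+H/2$ and $V_c=\emptyset$, then
$$\sigma\le\max\{\tau,T+c\log H\}+G+1 .$$
If $\tau\le T+H/2$ and $V_c\ne\emptyset$, then $\sigma-\tau\le G+O(\log^2H)$, and this event has probability $o(1/\log^2H)$. If $\tau>T+H/2$, then $\sigma-\tau\le G+1+H+\tau-T$, which is handled as in case 3. Since $G=o(\log H)$, the claim follows. ∎

### E.2 Proof of Corollary 13

**False alarms.** By Lemma 17 and a union bound over $v$, the scan condition holds at a given time with $\mathbb P_\infty$-probability at most $\pi=1/(4\Lambda)$. It depends only on the last $W$ observations.

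Let $a_n$ be the probability that the scan has not fired by time $n$. We show that its conditional firing probability is at most $2\pi$, by the induction familiar from the Lovász local lemma. If the bound holds before time $n$, then at time $n$ the conditional probability is at most
$$\pi\,\frac{a_{(n-W)^+}}{a_{n-1}}\le\frac{\pi}{1-2\pi W}\le2\pi,$$
because $W\le\Lambda$. Adding the coin gives a total of at most $1/\Lambda$. This implies $\mathbb E_\infty\tau\ge\Lambda$ and (D1). The coin gives (D2). Coverage then follows from Theorem 9(i).

**Delay and size.** Regime (R) holds along every sequence with $T\ge\Lambda^a$ and $\Lambda\to\infty$. Fix $c>1/I$, and put $m=\lceil c\log\Lambda\rceil$ and $d=\lfloor W/2\rfloor$. Apply Lemma 18 with $x=1/c$ and $y>0$.

For large $\Lambda$, the scan fires by time $T+m$ on $E_m^*$, and by time $T+W$ on $E_d$. Lemma 15 and the independence of the coins give
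$$\widetilde{\mathbb P}_T(\tau>T+m)\le\Lambda^{-cy+o(1)},\qquad\widetilde{\mathbb P}_T(\tau>T+k)\le2e^{-\kappa d}\Big(1-\frac1{2\Lambda}\Big)^k\quad(k\ge W).$$
Since $e^{-\kappa d}$ decays faster than any power of $\Lambda$, we get $\widetilde{\mathbb E}_T(\tau-T-m)^+\to0$ and $\widetilde{\mathbb E}_T(\tau-T)^2=O(W^2)$. Theorem 12 now gives $\widetilde{\mathbb E}_T|C_\sigma|\le\ell_\alpha+o(1)$ and, as $H\le\Lambda$,
$$\widetilde{\mathbb E}_T[\sigma-T]\le(c+o(1))\log\Lambda .$$
Let $c\downarrow1/I$. The bounds hold along every such sequence, so they are uniform in $T\ge\Lambda^a$. ∎

### E.3 Proof of Corollary 14

For each $D\ge0$, there are at most $D+1$ deterministic pairs $t_-\le T\le t_+$ with $t_+-t_-=D$. For each pair, the first block is pre-change and lies after time $(T-\gamma)^+$, while the second block is post-change. The probability that any of the resulting sets ever miscovers is at most
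$$2\sum_{D\ge0}(D+1)\beta_D=2\beta .$$
Lemma 15 and Theorem 9(i) give the stated probability. On the coverage event, the two blocks have lengths at least $H-D$ and $n-T-D$. The triangle inequality gives the error bound. ∎
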